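\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\numberwithin{equation}{section}

\begin{document}

\title{Finitary balanced orientations of non-amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bencs, Hru\v{s}kov\'a and T\'oth obtained factor-of-iid balanced orientations of non-amenable, quasi-transitive, unimodular graphs with even degrees. We show that the factor can be made finitary whenever the graph has Yu's property A. This covers hyperbolic graphs, planar graphs and Cayley graphs of linear groups. For factors equivariant under the group, our method also covers all Cayley graphs of groups containing $F_2$.

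In the same generality, we get a finitary version of the perfect matching theorem of Lyons and Nazarov. In the other direction, we show that no finitary rule can depend only on the degree and a lower bound for the Cheeger constant.
\end{abstract}

\section{Introduction}

An orientation of a locally finite graph is \emph{balanced} if every vertex has as many incoming as outgoing edges. Bencs, Hru\v{s}kov\'a and T\'oth \cite[Theorem 1]{BHT} constructed such an orientation as a factor of iid on any connected, non-amenable, quasi-transitive, unimodular graph with even degrees. Our main result says that on a very wide class of these graphs, each edge can choose its direction after reading finitely many labels.

\begin{theorem}\label{thm:main}
Let $G$ be a connected, non-amenable, quasi-transitive, unimodular graph whose degrees are even.
\begin{enumerate}[(a)]
\item If $G$ has property A, then it has a finitary $\Aut(G)$-factor-of-iid balanced orientation.
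\item If $G$ is a Cayley graph of a group $\Gamma$ that has a finitely generated non-amenable subgroup with property A, for instance $F_2$, then it has a finitary $\Gamma$-factor-of-iid balanced orientation.
\end{enumerate}
\end{theorem}

Section~\ref{sec:basics} has the formal definitions. Informally, a factor of iid is an equivariant measurable function of independent uniform labels on the vertices. It is \emph{finitary} if the output at each edge is determined by the labels in a ball of random finite radius. Property A is a weak geometric condition due to Yu \cite{Yu}. It follows from finite asymptotic dimension \cite{HR}, so it holds for hyperbolic \cite{Roe} and for planar \cite{Bon} graphs of bounded degree. It also holds for Cayley graphs of linear groups \cite{GHW}. The only Cayley graphs of \cite{BHT} that fall under neither (a) nor (b) are those of groups that fail property A and, in addition, contain no $F_2$. We do not know whether the theorem holds for all of them.

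The orientation in \cite{BHT} comes from the matching algorithm of Lyons and Nazarov \cite{LN}; see also Thornton \cite{Th}. That algorithm flips longer and longer augmenting paths. Every edge is flipped finitely often, but the algorithm gives no way to tell from a finite ball that the last flip has occurred. Later work extended the existence of balanced orientations in other directions. Bowen, Kun and Sabok \cite{BKS} treated one-ended hyperfinite graphings, and Kastner and Lyons \cite{KL} proved a Baire measurable version. Bernshteyn, Bowen and Weilacher \cite{BBW} found measurable almost balanced orientations without an invariant measure. Finitary balanced orientations were constructed on Euclidean lattices in \cite{BHT2}, using hierarchies of finite clusters that cannot be invariant in our setting. For the role of finitary factors among local algorithms on trees, see \cite{Br}.

Our proof fixes the edges in stages and never changes a fixed edge. The undecided edges form a sparser and sparser graph, which must always be able to absorb the imbalance created by the decided ones. There are three ingredients. First, we build arbitrarily sparse non-amenable subgraphs in a finitary way. Property A is used only here. Second, we approximate a non-finitary solution by a finitary one, and spread the errors so thinly that they fit into such a subgraph. Third, to cancel the errors we need the subgraph to expand in measure. This is provided by the next theorem, which does not assume property A. In it, $\mu$ and $\nu$ denote the densities of vertex and edge sets.

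\begin{theorem}\label{thm:expansion}
Let $H$ be a uniformly non-amenable factor-of-iid subgraph of a quasi-transitive unimodular graph. There are $c,\delta>0$ such that $\nu(\partial_HA)\ge c\mu(A)$ for every measurable $A\subseteq V(H)$ with $\mu(A)\le\delta$. If $H$ is ergodic, then it is an expander.
\end{theorem}

Theorem~\ref{thm:expansion} is close to the theorem of Chifan and Ioana \cite{CI} on subrelations of Bernoulli actions, and to the entropy inequalities of Cs\'oka, Harangi and Vir\'ag \cite{CHV}. A related principle, that very sparse factor-of-iid sets in groups with property A are almost hyperfinite, is attributed to Fr\k{a}czyk. We give a direct proof of the form we need.

The method rounds general fractional subgraphs of bipartite graphs (Theorem~\ref{thm:rounding}). In particular, it makes the perfect matchings of \cite{LN} and \cite[Corollary 3]{BHT} finitary.

\begin{corollary}\label{cor:matching}
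Let $G$ be a connected, non-amenable, quasi-transitive, unimodular, $d$-regular bipartite graph. Under hypothesis (a) or (b) of Theorem~\ref{thm:main}, and with the corresponding group, $G$ has a finitary factor-of-iid $k$-regular spanning subgraph for every $0<k<d$. In particular, it has a finitary factor-of-iid perfect matching.
\end{corollary}

Finally, we show that a finitary construction has to use more information about the graph than its expansion. A \emph{local rule} inspects larger and larger labelled balls around an edge, up to isomorphism, until it decides to output a direction. It \emph{works} on $G$ if almost surely all edges get directions and the result is balanced.

\begin{proposition}\label{prop:no_rule}
There is $h>0$ such that no local rule works on all $4$-regular, quasi-transitive, unimodular graphs with Cheeger constant at least $h$.
\end{proposition}

Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:expansion} proves Theorem~\ref{thm:expansion}. The sparse subgraphs are built in Section~\ref{sec:sparse}. Section~\ref{sec:rounding} contains the rounding argument and the proof of Corollary~\ref{cor:matching}. Theorem~\ref{thm:main} and Proposition~\ref{prop:no_rule} are proved in Section~\ref{sec:orientations}, and we close with questions in Section~\ref{sec:questions}.

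\section{Notation and basics}\label{sec:basics}

\subsection{Amenability and property A}

All graphs have degrees bounded by some $\Delta\ge2$. Subgraphs have no isolated vertices and are identified with their edge sets. We write $B_H(v,r)$ for a ball of $H$, so $|B_H(v,r)|\le\Delta^{r+1}$. The set of edges of $H$ with exactly one endpoint in $A$ is $\partial_HA$.

A possibly disconnected graph $H$ has \emph{Cheeger constant at least $h$} if $|\partial_HA|\ge h|A|$ for all finite $A\subseteq V(H)$. It is \emph{non-amenable} if this holds for some $h>0$. In that case Cheeger's inequality gives
\begin{equation}\label{eq:poincare}
\sum_{x}g(x)^2\le\frac{2\Delta}{h^2}\sum_{xy\in H}\big(g(x)-g(y)\big)^2\qquad\text{for all }g\in\ell^2(V(H)).
\end{equation}

Suppose that every vertex of $H$ is within $H$-distance $s$ of a set $Y$. A shortest path from a vertex of $A$ to $Y$ either ends in $A$ or crosses $\partial_HA$. Hence for finite $A\subseteq V(H)$,
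\begin{equation}\label{eq:net}
|A|\le\Delta^{s+1}\big(|A\cap Y|+|\partial_HA|\big).
\end{equation}

We use property A in the form given by Higson and Roe \cite{HR}.

\begin{defi}
A graph has \emph{property A} if for every $\eps>0$ there are $r\in\mathbb N$ and probability measures $p_v$ supported on $B(v,r)$, one for each vertex $v$, such that $\|p_u-p_v\|_1\le\eps$ whenever $u$ and $v$ are adjacent.
\end{defi}

\subsection{Factors of iid}

From now on $G=(V,E)$ is infinite and connected, and $\Gamma\le\Aut(G)$ is closed, quasi-transitive and unimodular. Our examples are $\Aut(G)$ itself and a group acting on its Cayley graph.

The vertices carry independent uniform labels from $[0,1]$. A \emph{factor} is a $\Gamma$-equivariant measurable function of the labels, considered up to null sets. Suppose a factor has finitely many possible values at each vertex or edge. It is \emph{finitary} if the event that it takes a given value at a given place is, up to a null set, a countable union of events that each depend on finitely many labels. It is a \emph{block factor} if the value depends only on a ball of fixed radius.

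We use the following standard facts.
\begin{itemize}
\item A label can be split into countably many independent labels, and labels can be used to break ties.
\item An output computed from almost surely finitely many queries to finitary factors is finitary.
\item A factor with finitely many values at each place can be approximated in probability by block factors. Indeed, output the value whose conditional probability given a large ball exceeds $1/2$, and a default value if there is none.
\item In a finitary family of subgraphs of bounded diameter, a maximal subfamily of disjoint members can be chosen in a finitary way. Choose greedily according to independent uniform priorities. The conflict graph has bounded degree, so it has no infinite path of decreasing priorities. The same applies to any other conflict relation of bounded range.
\end{itemize}

A factor subgraph is \emph{uniformly non-amenable} if its Cheeger constant has a deterministic positive lower bound. A factor subgraph $R\subseteq H$ is \emph{cobounded in $H$} if there is a deterministic $s$ such that every vertex of $H$ is within $H$-distance $s$ of $V(R)$.

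\subsection{Densities and expansion}

If $G$ is bipartite, let $\sigma:V\to\{\pm1\}$ be a proper coloring and let $\Gamma_0$ be the subgroup of $\Gamma$ preserving it. Otherwise put $\Gamma_0=\Gamma$. This subgroup has index at most two, and is again quasi-transitive and unimodular. We reserve the word \emph{measurable} for $\Gamma_0$-factors of iid. These are the measurable objects in the Bernoulli graphing of $(G,\Gamma_0)$, and they include all factors.

Let $o$ be a random representative of a $\Gamma_0$-orbit, independent of the labels, distributed so that the Mass Transport Principle holds \cite[Section 8.2]{LP}. That is,
\[
\E\sum_z m(o,z)=\E\sum_z m(z,o)
\]
for every diagonally $\Gamma_0$-invariant $m\ge0$. The \emph{densities} of measurable sets $A\subseteq V$ and $F\subseteq E$ are $\mu(A)=\P(o\in A)$ and $\nu(F)=\frac12\E\deg_F(o)$.

\begin{defi}
A factor subgraph $H$ is an \emph{expander} if for some $c>0$, every measurable $A\subseteq V(H)$ satisfies
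\[
\nu(\partial_HA)\ge c\min\{\mu(A),\mu(V(H)\setminus A)\}.
\]
It is \emph{ergodic} if this minimum is zero whenever $\nu(\partial_HA)=0$.
\end{defi}

The graph $G$ is ergodic, because $\Gamma_0$ has infinite orbits and so acts ergodically on the labels. If $R$ is cobounded in $H$ and ergodic, then $H$ is ergodic. By \eqref{eq:net}, uniform non-amenability passes from $R$ to $H$ as well.

\section{Expansion of non-amenable subgraphs}\label{sec:expansion}

To prove Theorem~\ref{thm:expansion}, we record which labels are responsible for a vertex belonging to a rare set. Neighbors in the set will turn out to rely on nearly the same labels, so we can apply \eqref{eq:poincare} to one label at a time.

In this section we regard the labels as independent standard Brownian motions $W=(W_z)_{z\in V}$ on $[0,1]$. The next lemma describes F\"ollmer's drift \cite{Fo,Le}.

\begin{lemma}\label{lem:drift}
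To every event $\cA$ of positive probability one can assign a random element $u^{\cA}=(u^{\cA}_z)_{z\in V}$ of $\ell^2(V;L^2[0,1])$, defined on $\cA$. The assignment commutes with permutations of $V$, and for $\cB\subseteq\cA$ of positive probability,
\[
\E\big[\|u^{\cA}\|^2\mid\cA\big]=2\log\frac1{\P(\cA)},\qquad
\E\big[\|u^{\cA}-u^{\cB}\|^2\mid\cB\big]=2\log\frac{\P(\cA)}{\P(\cB)}.
\]
\end{lemma}

\begin{proof}
Let $M_t$ be the conditional probability of $\cA$ given $W$ up to time $t$. By martingale representation, $dM=m\cdot dW$ for a unique square-integrable predictable process $m$. On $\cA$ the martingale $M$ never vanishes, and we put $u^{\cA}=m/M$. By Girsanov's theorem, $B^{\cA}=W-\int u^{\cA}dt$ is a family of independent Brownian motions under $\P(\cdot\mid\cA)$. It\^o's formula gives
\[
\log\frac{M_t}{\P(\cA)}=\int_0^tu^{\cA}\cdot dB^{\cA}+\frac12\int_0^t|u^{\cA}|^2ds.
\]
Since $M\le1$, localization shows that $\E[\|u^{\cA}\|^2\mid\cA]$ is finite. We may therefore take expectations at $t=1$, where $M_1=1$, and this gives the first identity.

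On $\cB$, the same formula reads
\[
\log\frac1{\P(\cA)}=\int_0^1u^{\cA}\cdot dB^{\cB}+\langle u^{\cA},u^{\cB}\rangle-\frac12\|u^{\cA}\|^2.
\]
The stochastic integral has mean zero under $\P(\cdot\mid\cB)$, because $u^{\cA}$ is square-integrable under this measure too. Take expectations and subtract the result from $\log(1/\P(\cB))=\frac12\E[\|u^{\cB}\|^2\mid\cB]$ to get the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $A\subseteq V(H)$ be measurable with $a=\mu(A)>0$. Write $\cA_x=\{x\in A\}$ and $p_x=\P(\cA_x)$. The constants $C_i$ below do not depend on $A$. By quasi-transitivity, $p_x\le C_1a$ for all $x$.

Let $\xi_x=u^{\cA_x}$ on $\cA_x$ and $\xi_x=0$ elsewhere. Then
\begin{equation}\label{eq:lower}
\E\|\xi_o\|^2=2\E\big[p_o\log(1/p_o)\big]\ge2a\log\frac1{C_1a}.
\end{equation}
Let $g_z(x)$ be the $L^2[0,1]$-norm of the $z$-coordinate of $\xi_x$. By mass transport, $\E\sum_xg_o(x)^2=\E\|\xi_o\|^2<\infty$. So almost surely each $g_z$ belongs to $\ell^2(V(H))$. Apply \eqref{eq:poincare} to $g_o$, take expectations, and use mass transport on both sides. With the triangle inequality in each coordinate, we obtain
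\begin{equation}\label{eq:energy}
\E\|\xi_o\|^2\le C_2\,\E\sum_{y:\,oy\in H}\|\xi_o-\xi_y\|^2.
\end{equation}

Fix neighbors $x,y$ in $G$. For any event $\cB\subseteq\cA_x$ of probability $q>0$, Lemma~\ref{lem:drift} gives
\[
\E\big[\|\xi_x-u^{\cB}\|^2;\cB\big]=2q\log(p_x/q)\le p_x.
\]
Using this at both $x$ and $y$, with $\cB=\cA_x\cap\cA_y$, we get
\[
\E\big[\|\xi_x-\xi_y\|^2;\cA_x\cap\cA_y\big]\le2p_x+2p_y.
\]
With $\cB=\{x\in A,\ y\notin A,\ xy\in H\}$ we get
\[
\E\big[\|\xi_x\|^2;\cB\big]\le2p_x+4q\log(1/q)\le2p_x+2a+4q\log(1/a),
\]
and the same holds with $x$ and $y$ exchanged. Thus the right side of \eqref{eq:energy} is at most
\[
C_3\big(a+\nu(\partial_HA)\log(1/a)\big).
\]
Comparing with \eqref{eq:lower}, we see that $\nu(\partial_HA)\ge a/C_3$ once $a$ is at most some $\delta>0$. This is the first assertion.

The second follows by an argument of Jones and Schmidt \cite{JS}. Suppose $H$ is ergodic but not an expander. By the first assertion there are sets $A_n$ with $\delta<\mu(A_n)\le\frac12\mu(V(H))$ and $\nu(\partial_HA_n)\to0$. Along a subsequence, $\1_{A_n}$ converges weakly in $L^2(\mu)$. The limit is constant along the edges of $H$, so it equals $\alpha\1_{V(H)}$ for some $0<\alpha\le1/2$.

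Fix $j$ with $\alpha^j<\delta$. If $n_1,\dots,n_j$ are successively chosen large enough, the density of $A_{n_1}\cap\dots\cap A_{n_j}$ is arbitrarily close to $\alpha^j\mu(V(H))$, while its boundary has arbitrarily small density. This contradicts the first assertion.
\end{proof}

\section{Sparse non-amenable subgraphs}\label{sec:sparse}

The undecided edges in our construction will always contain a member of the following kind of sequence.

\begin{defi}
A \emph{vanishing sequence} is a sequence $G=R_0\supseteq R_1\supseteq\cdots$ of finitary subgraphs such that each $R_n$ is uniformly non-amenable, $R_{n+1}$ is cobounded in $R_n$, and $\nu(R_n)\to0$. The constants may depend on $n$.
\end{defi}

\begin{proposition}\label{prop:vanishing}
Suppose that there is a $\Gamma$-invariant graph $G'$ on $V$, of bounded degree and not necessarily connected, that is non-amenable and has property A. Then $G$ has a vanishing sequence.
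\end{proposition}

This applies in both cases of Theorem~\ref{thm:main}. In (a) take $G'=G$. In (b) put a copy of a Cayley graph of the subgroup on each of its left cosets.

Below, $\Delta$ bounds the degrees of $G'$ too, and subgraphs of $G'$ have densities defined as before. Property A makes non-amenability a local condition, by the usual argument that it excludes expanders.

\begin{lemma}\label{lem:local}
For every $\kappa>0$ there is $n_0$ with the following property. If a subgraph $H\subseteq G'$ satisfies $|\partial_HA|\ge\kappa|A|$ for all $H$-connected sets $A$ of at most $n_0$ vertices, then its Cheeger constant is at least $\kappa/2$.
\end{lemma}

\begin{proof}
Take $r$ and $(p_v)$ from property A with $\eps=\kappa/\Delta$, and let $n_0=\Delta^{r+1}$. Adding over components, the hypothesis holds for all sets of at most $n_0$ vertices. Let $A\subseteq V(H)$ be finite, and put $g_z(v)=\1_A(v)p_v(z)$. This function is supported in $B_{G'}(z,r)$. Applying the hypothesis to its level sets gives
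\[
\kappa\sum_vg_z(v)\le\sum_{uv\in H}|g_z(u)-g_z(v)|.
\]
Summing over $z$ yields $\kappa|A|\le|\partial_HA|+\eps\Delta|A|/2$.
\end{proof}

The next proof removes cycles with the Lov\'asz Local Lemma, counting them by a spectral bound. This idea comes from Kun \cite{Kun}.

\begin{lemma}\label{lem:thin}
Let $H\subseteq G'$ be finitary and uniformly non-amenable, and let $\eps>0$. Using additional independent labels, one can find a finitary, uniformly non-amenable subgraph $H'$, cobounded in $H$, with $\nu(H')<\eps$.
\end{lemma}

\begin{proof}
Let $h>0$ be a lower bound for the Cheeger constant of $H$. Distances are measured in $H$ unless stated otherwise.

\smallskip\noindent\emph{Walks between net points.}
Let $Y\subseteq V(H)$ be a finitary maximal set whose points are at distance more than $2s$ from each other. The $s$-balls around these points are disjoint and have at least $(1+h/\Delta)^s$ vertices each, so $\mu(Y)\le(1+h/\Delta)^{-s}$. For each $v\in V(H)$, choose a nearest point $\pi(v)\in Y$ and a shortest path to it. This path has length at most $2s$.

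Let $P$ be the symmetric Markov kernel that moves to each $H$-neighbor with probability $1/(2\Delta)$ and otherwise stays put. By \eqref{eq:poincare}, $\|P\|\le1-h^2/(4\Delta^2)$. Define a kernel on $Y$ by
\[
K(y,y')=\sum_{v:\,\pi(v)=y'}P^t(y,v).
\]
Its norm on $\ell^2(Y)$ is at most $\|P\|^t\Delta^{s+1}$. So $\|K\|\le1/24$ for some deterministic $t$ with $2s\le t=O(s)$. Put $\ell=t+2s$, and fix $s$ so large that $2\ell\mu(Y)<\eps/2$. Set
\[
\beta=\Delta^{\ell+1},\qquad\kappa=\min\{h,1/(3\beta^2)\},
\]
and take $n_0\ge\ell$ as in Lemma~\ref{lem:local}.

From each $y\in Y$ start two independent walks. Each makes $t$ steps according to $P$ and then follows the chosen path to $Y$. Let $M$ be the multigraph on $Y$ with one edge joining the two ends of each walk. Call $y$ \emph{bad} if it lies on a cycle of $M$ of length at most $n_0$. Loops and pairs of parallel edges count as cycles.

\smallskip\noindent\emph{Making bad points rare.}
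We use the following theorem of Moser and Tardos \cite{MT}. Consider events determined by independent variables, and numbers $x(\cA)\in(0,1)$ such that
\[
\P(\cA)\le x(\cA)\prod_{\cB}(1-x(\cB)),
\]
where $\cB$ runs over the other events sharing a variable with $\cA$. Repeatedly resample the variables of events that currently hold. Then the expected number of times $\cA$ is resampled is at most $x(\cA)/(1-x(\cA))$. The bound, with the same proof, holds for countable locally finite systems in which events with disjoint variable sets are resampled in rounds \cite{Kun,Be}.

Condition on $H$, $Y$ and the chosen paths, and take the walks as variables. There is one event for each way of forming a cycle of length $j\le n_0$ with positive probability. It specifies $j$ distinct walks and their endpoints. Each variable is involved in boundedly many events. The events of length $j$ passing through $y$ have total probability at most
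\[
(2K+2K^*)^j(y,y)\le6^{-j}.
\]
Put $x(\cA)=2^j\P(\cA)$. The sum of $x$ over the events involving a given variable is at most $\sum_j3^{-j}\le1/2$. Hence the product above is at least $2^{-j}$, and the theorem applies.

In each round, resample a finitary maximal family of currently true events with disjoint variable sets. If $y$ is bad at the start of a round, then one of boundedly many events near $y$ is resampled in that round. So the expected number of rounds in which $y$ is bad is bounded by a constant. Stopping after a large fixed number of rounds, we get finitary walks of length at most $\ell$ for which the density of bad points is as small as we wish.

\smallskip\noindent\emph{The subgraph.}
Let $H'$ consist of all edges of these walks, together with the subgraph of $H$ induced by $B_H(y,n_0)$ for every bad $y$. If bad points are rare enough, then $\nu(H')<\eps$. Also $Y\subseteq V(H')$, because a point with a trivial walk is bad. So $H'$ is cobounded in $H$.

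Every vertex of $H'$ is within $H'$-distance $\ell$ of $Y$. This is clear on the walks. From a vertex of an added ball, move towards the center for $2s$ steps, or until reaching it, and then move to the nearest point of $Y$. This route stays in the ball and has length at most $4s\le\ell$.

Let $A$ be $H'$-connected with $|A|\le n_0$. If $A$ contains a bad point, then $H'$ contains every $H$-edge meeting $A$, so $|\partial_{H'}A|\ge h|A|$. Otherwise $A\cap Y$ induces a forest in $M$. Then at least $|A\cap Y|$ of the $2|A\cap Y|$ walks starting in $A$ end outside $A$. An edge lies on at most $2\beta$ walks, so $|A\cap Y|\le2\beta|\partial_{H'}A|$. By \eqref{eq:net}, $|A|\le3\beta^2|\partial_{H'}A|$. Lemma~\ref{lem:local} now shows that $H'$ has Cheeger constant at least $\kappa/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
Apply Lemma~\ref{lem:thin} repeatedly to get $G'=H_0\supseteq H_1\supseteq\cdots$ with densities tending to zero. For each edge of $G'$, use the labels to choose a shortest $G$-path between its endpoints. By quasi-transitivity these paths have bounded length, so each edge of $G$ lies on boundedly many of them. Put $R_0=G$, and for $n\ge1$ let $R_n$ be the union of the paths of the edges of $H_n$.

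These subgraphs are finitary, each is cobounded in the previous one, and $\nu(R_n)\to0$. For finite $A\subseteq V(R_n)$, the path of each edge of $\partial_{H_n}A$ crosses $\partial_{R_n}A$. So $|A\cap V(H_n)|\le C_n|\partial_{R_n}A|$ for a constant $C_n$. By \eqref{eq:net}, $R_n$ is uniformly non-amenable.
\end{proof}

\section{Finitary rounding and perfect matchings}\label{sec:rounding}

Throughout this section $G$ is bipartite. For a function $k$ on edges, write $\Sigma k(v)=\sum_{e\ni v}k(e)$. We prove the following.

\begin{theorem}\label{thm:rounding}
Suppose that $G$ has a vanishing sequence. Let $\tau:E\to(0,1)$ be $\Gamma$-invariant, with $b=\Sigma\tau$ integer-valued. Then there is a finitary factor $g:E\to\{0,1\}$ with $\Sigma g=b$.
\end{theorem}

We think of $k$ as a flow that sends $\sigma(x)k(xy)$ from $x$ to $y$. For bounded measurable $k$ and measurable $A$, mass transport cancels the flow inside $A$, so
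\begin{equation}\label{eq:flux}
\E\big[\sigma(o)\Sigma k(o);o\in A\big]=\E\Big[\sum_{y\sim o,\ y\notin A}\sigma(o)k(oy);o\in A\Big].
\end{equation}
In particular, $\E[\sigma(o)\Sigma k(o)]=0$.

\subsection{Flows in expanders}

The factors produced in this subsection need not be finitary. The first lemma is the argument of Lyons and Nazarov \cite{LN}, with integer capacities and an estimate of the number of changes.

\begin{lemma}\label{lem:LN}
Let $U$ be an expander with constant $c$. Let $l,u,k_0$ be bounded integer-valued factors on its edges, with $l\le k_0\le u\le l+M$. Suppose that a factor $f$ on $U$ satisfies $l+\eta\le f\le u-\eta$ for some $\eta>0$, and that $\Sigma f$ is integer-valued. Then there is an integer-valued factor $k$ with $l\le k\le u$, $\Sigma k=\Sigma f$ and
\[
\nu(k\ne k_0)\le C\big(\E|\Sigma(f-k_0)(o)|\big)^{1/2},
\]
where $C$ depends only on $c,\eta,M$ and $\Delta$.
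\end{lemma}

\begin{proof}
For an integer-valued $k$ between $l$ and $u$, put $d=\sigma\Sigma(f-k)$. Call the arc $x\to y$ \emph{residual} if $k(xy)+\sigma(x)$ is still between the bounds. An \emph{augmenting path} is a path of residual arcs from $\{d>0\}$ to $\{d<0\}$. Sending one unit along it lowers $|d|$ by one at both ends and leaves $d$ unchanged elsewhere. Replacing $\sigma$ by $-\sigma$ only reverses these paths, so the available operations on $k$ are $\Gamma$-equivariant.

Start from $k_0$. In stage $n$ we eliminate augmenting paths of length at most $n$, as in \cite{EL}, by repeatedly augmenting along a maximal disjoint family of them. Since $|d|\le\Delta M$, this stabilizes in every finite region. Let $\eps_n=\E|d(o)|$ after stage $n$.

At that moment, let $A_i$ be the set of vertices reachable from $\{d>0\}$ by at most $i$ residual arcs. Let $B_i$ be the set of vertices that can reach $\{d<0\}$ in this way. For $j=\lfloor n/2\rfloor$, the sets $A_j$ and $B_j$ are disjoint. By symmetry, assume $\mu(A_j)\le\frac12\mu(V(U))$.

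Let $i<j$. As $d$ has mean zero and $A_i\supseteq\{d>0\}$, equation \eqref{eq:flux} shows that the net flow of $f-k$ out of $A_i$ is nonnegative. A non-residual arc leaving $A_i$ contributes at most $-\eta$. A residual one contributes at most $M$ and ends in $A_{i+1}\setminus A_i$. Therefore
\[
\eta c\,\mu(A_i)\le\eta\,\nu(\partial_UA_i)\le(M+\eta)\Delta\,\mu(A_{i+1}\setminus A_i).
\]
So $\mu(A_i)$ grows geometrically up to $i=j$. Since $\mu(A_0)\ge\eps_n/(2\Delta M)$, we get $\eps_n\le C'e^{-c'n}$, with positive constants depending only on $c,\eta,M,\Delta$.

The edges changed in stage $n+1$ have density at most $(n+1)\eps_n$. As $\eps_n\le\eps_0$, this is at most $(n+1)\sqrt{C'\eps_0}\,e^{-c'n/2}$. By the Borel--Cantelli lemma the process stabilizes, and its limit has the required properties.
\end{proof}

\begin{lemma}\label{lem:correction}
Let $R$ be an expander with constant $c$. Let $D$ be a real-valued factor supported on $V(R)$, with $|D|\le\theta$ and $\E[\sigma(o)D(o)]=0$. Then $D=\Sigma k$ for a factor $k$ supported on $R$ with $|k|\le\theta/c$.
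\end{lemma}

\begin{proof}
Let $k$ range over the measurable functions on $R$ with $|k|\le\theta/c$. The functions $\sigma\Sigma k$ form a weakly compact convex subset of $L^2(V(R),\mu)$. Take any $\phi$ in this Hilbert space, and let $m$ be a median of $\phi$. Expansion of the level sets of $\phi$ gives
\[
\int\phi\,\sigma D\,d\mu\le\theta\int_{V(R)}|\phi-m|\,d\mu\le\frac\theta c\int_R|\phi(x)-\phi(y)|\,d\nu(xy)=\max_k\int\phi\,\sigma\Sigma k\,d\mu.
\]
By the Hahn--Banach theorem, $D=\Sigma k$ for some such $k$. Averaging this solution over $\Gamma/\Gamma_0$ makes it a factor.
\end{proof}

\subsection{Fixing most of the edges}

Let $(R_n)$ be a vanishing sequence, and let $b$ be as in Theorem~\ref{thm:rounding}.

\begin{defi}
A \emph{state} is a pair $(U,f)$ such that:
\begin{enumerate}[(i)]
\item $U$ is a finitary ergodic subgraph, and some $R_n$ is a cobounded subgraph of $U$;
\item $f:E\to[0,1]$ is a factor with $\Sigma f=b$, and $\eta\le f\le1-\eta$ on $U$ for a constant $\eta>0$;
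\item $f$ takes values in $\{0,1\}$ outside $U$, and the subgraph $\{f=1\}$ is finitary.
\end{enumerate}
\end{defi}

Here $U$ is the set of undecided edges. It is an expander by Theorem~\ref{thm:expansion}. The values of $f$ on $U$ are not required to be finitary. They only witness that the decisions made so far can be continued.

\begin{proposition}\label{prop:step}
For every state $(U,f)$ and every $\eps>0$, there is a state $(U',f')$ with $U'\subseteq U$, $\nu(U')<\eps$ and $f'=f$ outside $U$.
\end{proposition}

\begin{proof}
All changes will be made inside $U$. Lemma~\ref{lem:LN}, with bounds $0$ and $1$, gives a factor $g_0:E\to\{0,1\}$ with $\Sigma g_0=b$ that equals $f$ outside $U$. Fix an integer $N\ge2/\eta$. Let $C$ be the constant of Lemma~\ref{lem:LN} for $U$, with $M=N$ and with $1$ in place of $\eta$. Choose $\alpha>0$ with $\alpha+C\sqrt{2\alpha}<\eps/3$.

\medskip\noindent\textbf{Step 1: a sparse finitary expander.}
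Choose $m$ such that $R_m$ is cobounded in $U$ and $\nu(R_m)<\alpha$. The measurable subsets of $V(R_m)$ with null $R_m$-boundary form a $\sigma$-algebra. By Theorem~\ref{thm:expansion}, the densities of its non-null members are bounded below. So it is generated by finitely many atoms $C_1,\dots,C_j$. Since $U$ is ergodic, there is $t$ such that for each $i$, the set $C_i'$ of vertices of $C_i$ within $U$-distance $t$ of $C_1$ has positive density.

Divide $[0,1]$ into many equal intervals. Let $J$ be a union of at most $j$ of them, chosen so that each $C_i'$ has a positive density of vertices with label in $J$. Form $R$ by adding to $R_m$ the subgraph of $U$ induced by $B_U(v,t)$, for each $v\in V(R_m)$ with label in $J$. If the intervals are short enough, then $\nu(R)<\alpha$.

The graph $R$ is finitary, and $R_m$ is cobounded in it. A set with null $R$-boundary contains all of the atoms or none, so $R$ is ergodic. By Theorem~\ref{thm:expansion}, it is an expander. Fix $s$ such that every vertex of $U$ is within $U$-distance $s$ of $V(R)$.

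\medskip\noindent\textbf{Step 2: paths leading to $R$.}
Let $g$ be a function on edges with values in $[0,1]$. A path $e_1e_2\dots$ in $U$ from $v$ to $V(R)$ is \emph{raising} for $g$ if $g(e_i)<1$ for odd $i$ and $g(e_i)>0$ for even $i$. It is \emph{lowering} if this holds with the parities exchanged. A trivial path at a vertex of $R$ is both.

Almost surely every vertex of $U$ has paths of both kinds for $g_0$. To see this, let $A$ be the set of vertices of $U$ that cannot reach $V(R)$ along residual arcs of $g_0$, with bounds $0$ and $1$. On every arc of $U$ leaving $A$, the flow $f-g_0$ is at most $-\eta$. Since $\Sigma(f-g_0)=0$, equation \eqref{eq:flux} gives $\nu(\partial_UA)=0$. By ergodicity $A$ is null. This gives each vertex a path of one kind, and replacing $\sigma$ by $-\sigma$ gives the other.

For $r\ge s$, let $Z$ be the set of vertices of $U$ that do not have paths of both kinds of length at most $r$. Let $S$ be the union of $R$ and one shortest $U$-path to $V(R)$ from each vertex of $Z$. Then $\nu(S)\le\nu(R)+s\mu(Z)$. Fix $r$ so large that $\nu(S)<\alpha$.

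\medskip\noindent\textbf{Step 3: a solution that is fractional on $S$.}
Apply Lemma~\ref{lem:LN} to $Nf$ on $U$, with bounds $[1,N-1]$ on $S$ and $[0,N]$ on the rest of $U$. For $k_0$, take $Ng_0$ with each value on $S$ moved by one into the allowed interval. We obtain an integer-valued $k$ with $\Sigma(k-Ng_0)=0$ on $U$. The subgraph $\{k\ne Ng_0\}$ contains $S$ and has density at most $\alpha+C\sqrt{2\alpha}<\eps/3$.

Let $F$ be the union of those components of this subgraph that meet $V(R)$. Then $S\subseteq F$. Define
\[
g=\tfrac12(g_0+k/N)\text{ on }F,\qquad g=g_0\text{ elsewhere}.
\]
We have $\Sigma g=b$, the values of $g$ are multiples of $1/(2N)$, and $0<g<1$ exactly on $F$. Raising and lowering paths for $g_0$ remain so for $g$, and a path to $V(R)$ inside $F$ is of both kinds. Hence \emph{every} vertex of $U$ has a raising and a lowering path for $g$ of length at most $r$.

Fix $r'\ge r$, and choose as factors a raising path $P_v^+$ and a lowering path $P_v^-$ for each $v\in V(U)$, as follows. If $v$ is within $F$-distance $r'$ of $V(R)$, take both to be a shortest path inside $F$. Otherwise take paths of length at most $r$. Every component of $F$ meets $V(R)$, so for large enough $r'$,
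\begin{equation}\label{eq:small}
\nu\Big(F\cup\bigcup_{v\in V(F)}(P_v^+\cup P_v^-)\Big)<\frac{2\eps}3.
\end{equation}

\medskip\noindent\textbf{Step 4: finitary approximation.}
Let $L\ge s$ be a positive integer. Its value is set in Step~5 and depends only on $\Delta,N,r',s$ and the expansion constant of $R$.

The data $g$ and $P_v^\pm$ have finitely many possible values at each place. Approximate them by finitary data $\tilde g$ and $\tilde P_v^\pm$. We keep $\tilde g=f$ outside $U$, and keep the values of $\tilde g$ among the multiples of $1/(2N)$ in $[0,1]$. Call $v\in V(U)$ \emph{good} if
\begin{itemize}
\item $\Sigma\tilde g(v)=b(v)$;
\item $0<\tilde g(e)<1$ for every edge $e$ of $R$ at $v$;
\item $\tilde P_v^+$ and $\tilde P_v^-$ are a raising and a lowering path from $v$ for $\tilde g$, of length at most $r'$.
\end{itemize}
The other vertices of $U$ are \emph{bad}. They form a finitary set. The original data satisfy these local conditions everywhere, so the density of bad vertices tends to zero as the approximation improves.

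For $e\in U$, let $\rho(e)$ be the least $U$-distance from an endpoint of $e$ to a bad vertex, and put $\chi(e)=\min\{1,\rho(e)/L\}$. Define
\[
W=\{e\in U:\chi(e)<1\text{ or }0<\tilde g(e)<1\},\qquad
U'=W\cup\bigcup_{v\in V(W)\text{ good}}(\tilde P_v^+\cup\tilde P_v^-).
\]
Both graphs are finitary. Away from the $(L+r'+1)$-neighborhood of the bad vertices, $U'$ is given by the expression in \eqref{eq:small} for the approximating data. So once $L$ is fixed, a good enough approximation ensures $\nu(U')<\eps$.

An edge of $R$ either has a bad endpoint or has $0<\tilde g<1$. Hence $R\subseteq W$. Moreover, $R$ is cobounded in $U'$. Indeed, good vertices of $W$ and vertices of the added paths are within $U'$-distance $r'$ of $V(R)$. A shortest $U$-path from a bad vertex to $V(R)$ has length at most $s\le L$, so it lies in $W$. It follows that $U'$ is ergodic and that $R_m$ is cobounded in $U'$.

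\medskip\noindent\textbf{Step 5: the new witness.}
Put $f_1=\chi\tilde g+(1-\chi)f$ on $U$ and $f_1=f$ elsewhere. Let $D=b-\Sigma f_1$. At a bad vertex $\chi$ vanishes on all incident edges of $U$, so $D=0$ there. At a good vertex $\Sigma(\tilde g-f)=0$, and $\chi$ varies by at most $1/L$ among the incident edges of $U$. Thus $|D|\le\Delta/L$, and $D$ is supported on the good vertices of $W$.

For each good $v\in V(W)$, set
\[
a_v^\pm=\frac\Delta L+\max\{\pm D(v),0\}.
\]
Add $a_v^+,-a_v^+,a_v^+,\dots$ along $\tilde P_v^+$, and add $-a_v^-,a_v^-,-a_v^-,\dots$ along $\tilde P_v^-$. Call the result $f_2$. Since $a_v^+-a_v^-=D(v)$, the error $D_2=b-\Sigma f_2$ is supported on $V(R)$.

At most $2\Delta^{r'+1}$ of these paths meet any vertex. So $|f_2-f_1|$ and $|D_2|$ are at most $C''/L$, where $C''$ depends only on $\Delta$ and $r'$. Also $D_2=\Sigma(f-f_2)$, so $\E[\sigma(o)D_2(o)]=0$. By Lemma~\ref{lem:correction}, we can change $f_2$ on $R$ by $O(1/L)$ to obtain a factor $f'$ with $\Sigma f'=b$. These bounds do not depend on the approximation. We choose $L$ so large that they give
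\[
|f'-f_1|\le\frac1{4N}.
\]

It remains to check the values of $f'$. Outside $U'$ we have $f'=\tilde g$, which is finitary and takes values in $\{0,1\}$ there. Let $e\in U'$.

If $e\in R$ or $0<\tilde g(e)<1$, then $f_1(e)\in[\frac1{2N},1-\frac1{2N}]$. For $e\in R$, this holds because $\chi(e)=0$ unless $0<\tilde g(e)<1$. So $f'(e)\in[\frac1{4N},1-\frac1{4N}]$.

Next suppose $e\notin R$ and $\tilde g(e)=0$. Then $f_1(e)=(1-\chi(e))f(e)\le1-2/N$, so $f'(e)\le1-1/N$. By the definition of raising and lowering paths, every path through $e$ increases its value. If $\chi(e)<1$, then $f'(e)\ge f_1(e)\ge\eta/L$. Otherwise $e$ lies on one of the paths, and $f'(e)\ge\Delta/L$. The case $\tilde g(e)=1$ is symmetric.

Thus $f'$ is bounded away from $0$ and $1$ on $U'$, and $(U',f')$ is a state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
The function $\tau$ takes finitely many values, so $(G,\tau)$ is a state. Proposition~\ref{prop:step} gives states $(U_n,f_n)$ with $U_n$ decreasing, $\nu(U_n)\to0$, and $f_{n+1}=f_n$ outside $U_n$. Almost surely every edge eventually leaves $U_n$. So $g=\lim f_n$ exists, takes values in $\{0,1\}$, and satisfies $\Sigma g=b$. For $i\in\{0,1\}$, up to a null set,
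\[
\{g(e)=i\}=\bigcup_n\{e\notin U_n,\ f_n(e)=i\}.
\]
Each event on the right is, up to a null set, a countable union of events depending on finitely many labels. Hence $g$ is finitary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Combine Proposition~\ref{prop:vanishing} with Theorem~\ref{thm:rounding} for $\tau\equiv k/d$.
\end{proof}

\section{Balanced orientations}\label{sec:orientations}

We pass from orientations to subgraphs by subdividing edges, as in \cite{BKS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gamma=\Aut(G)$ in case (a). In both cases $G$ has a vanishing sequence, by Proposition~\ref{prop:vanishing}. Let $\hat G$ be the bipartite graph obtained by placing a new vertex $x_e$ on each edge $e$. The group $\Gamma$ acts on $\hat G$ as a closed, quasi-transitive, unimodular group. Subdividing the vanishing sequence of $G$ gives one for $\hat G$, by \eqref{eq:net}.

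Apply Theorem~\ref{thm:rounding} to $\hat G$ with $\tau\equiv1/2$. We get a finitary subgraph in which each $x_e$ has degree one and each $v\in V$ has degree $\deg(v)/2$. Direct $e$ towards the neighbor of $x_e$ in this subgraph. The resulting orientation is balanced.

Finally, independent labels on $\hat G$ can be produced locally from those on $G$. Each vertex splits its label into parts, keeps two, and gives one to each incident edge, in the order of the first parts of its neighbors. An old vertex uses its second part, and $x_e$ uses the sum modulo one of the two parts it received.
\end{proof}

Lemma~\ref{lem:local} guaranteed that the undecided edges never close up into a finite component, whatever the labels are. The next proof defeats an arbitrary local rule by making them close up.

\begin{proof}[Proof of Proposition~\ref{prop:no_rule}]
There are $h_0>0$ and finite $4$-regular Cayley graphs $X$ of arbitrarily large girth such that $|\partial_XA|\ge h_0|A|$ whenever $|A|\le|V(X)|/2$ \cite{Mo}. Being connected and vertex-transitive, they are $4$-edge-connected \cite{Ma}. Put $h=h_0/2$, which is at most $2$.

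Suppose a local rule works on the $4$-regular tree, whose Cheeger constant is $2$. Choose $r$ so that an edge of the tree is still undecided after seeing its $r$-ball with probability less than $1/16$. Run the rule up to radius $r$ on a graph $X$ of girth greater than $2r+4$. With positive probability, the undecided edges touch at most half of the vertices. Fix a partial orientation with this property that has positive probability, and let $U$ be its set of undecided edges.

Let $G$ be the cover of $X$ corresponding to the normal subgroup of $\pi_1(X)$ generated by the cycles in $U$. The deck group acts freely with finitely many orbits, so $G$ is quasi-transitive and unimodular. Each component of $(V(X),U)$ lifts to isomorphic copies of itself, which we call \emph{blocks}. Contracting the blocks gives the universal cover of $X/U$, a tree. So the lifts of the decided edges are bridges of $G$.

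Let $A$ be a finite connected set in $G$, and let $A_1,\dots,A_j$ be its nonempty intersections with the blocks. Each $A_i$ projects injectively to a set of at most $|V(X)|/2$ vertices. Hence $|\partial_GA_i|\ge\max\{4,h_0|A_i|\}$, and
\[
|\partial_GA|\ge\sum_i|\partial_GA_i|-2(j-1)\ge\frac12\sum_i|\partial_GA_i|\ge h|A|.
\]
Thus $G$ has Cheeger constant at least $h$.

On any finite set of edges of $G$, the radius-$r$ output agrees with the lifted partial orientation with positive probability. To see this, choose a labelling of $X$ whose restriction to the $r$-ball of each edge is a Lebesgue density point of the set of labellings giving the prescribed output there. Lift it to $G$, and perturb the finitely many relevant labels independently and uniformly by a small amount. The perturbed labelling has an absolutely continuous law, and gives the prescribed outputs with probability close to one.

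Fix a lift $e$ of a decided edge. Let $A$ be the union of the blocks on one side of $e$ that meet its $(2r+2)$-ball. Then $A$ is finite. All edges of $\partial_GA$ other than $e$ are lifts of decided edges, and their $r$-balls are disjoint from that of $e$. With positive probability they all receive their lifted directions. Independently of this, $e$ receives each of its two directions at radius $r$ with positive probability, because its $r$-ball is a symmetric tree. At most one of these directions makes the net flow out of $A$ zero. So the rule does not work on $G$.
\end{proof}

\section{Open questions}\label{sec:questions}

In Proposition~\ref{prop:no_rule} the graph is chosen after the rule. Each graph constructed there is quasi-isometric to a tree, so it has a finitary rule of its own by Theorem~\ref{thm:main}. The following therefore remains open.

\begin{question}
Is there a single non-amenable, quasi-transitive, unimodular graph with even degrees that has no finitary factor-of-iid balanced orientation?
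\end{question}

By our proof, such a graph cannot have a vanishing sequence. A natural first step is to decide whether some non-amenable Cayley graph fails to have one.

The approximation in Step~4 is not quantitative, and we obtain no bound on the radius that an edge has to inspect.

\begin{question}
On a non-amenable hyperbolic Cayley graph of even degree, can a finitary balanced orientation have finite expected coding radius?
\end{question}

\end{document}
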